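\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\isop}{\mathsf{isop}}
\newcommand{\topo}{{\textsl{top}}}
\newcommand{\et}{{\textsl{\'et}}}
\newcommand{\Bor}{{\textsl{Bor}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\tG}{\mathsf G}
\newcommand{\tT}{\mathsf T}
\newcommand{\tN}{\mathsf N}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Countable homology and logarithmic fillings]{Countable homology, logarithmic fillings and the Friedlander--Milnor conjecture}
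\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Milnor's conjecture for a Lie group $G$, real or complex, is equivalent to the countability of the mod $l$ homology of $G$ made discrete. We also prove that Friedlander's conjecture for a reductive group follows if boundaries of bounded size over $\FF_q$ have fillers of size $o(\log q/\log\log q)$, and that it implies a linear isoperimetric inequality. The conjectures themselves remain open.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G^\delta$ be the discrete group underlying a Lie group $G$. Throughout, Lie groups have finitely many components, $l$ is a prime, and all (co)homology has coefficients $\Lambda=\Z/l$.

\medskip
\noindent\textbf{Milnor's conjecture \cite{Mi}:} The map $H^n_\topo(BG)\to H^n(G^\delta)$ is an isomorphism.

\medskip
For the algebraic counterpart, fix a split connected reductive group scheme $\tG$ over $\Z$.

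\medskip
\noindent\textbf{Friedlander's conjecture \cite{FM}:} If $k$ is algebraically closed of characteristic different from $l$, then $H^n_\et(B\tG_k)\to H^n(\tG(k))$ is an isomorphism.

\medskip
Both maps are injective and have finite source, and the two conjectures agree for $\tG(\CC)$ \cite{Mi,FM}. So, if $\beta_n=\dim H^n_\topo(B\tG(\CC))$, Friedlander's conjecture in degree $n$ says that $\dim H_n(\tG(k))\leq\beta_n$. It is true for $k=\Fb_p$ \cite{FM}. It is true for $GL_N$ in a stable range \cite{Su84}, which over $\CC$ has been extended to $n<\frac53N-1$ \cite{GKR}. See \cite{Kn01} for a survey and \cite{Mo} for an approach through $\mathbb A^1$-homotopy theory. We say that Friedlander's conjecture holds \emph{in characteristic $p$} if it holds over all algebraically closed fields of that characteristic. \emph{Through degree $n$} means in all degrees $\leq n$.

Beke \cite{Be} showed that in characteristic $p>0$ Friedlander's conjecture is equivalent to an isoperimetric inequality in the bar complex. He deduced that over an uncountable field of that characteristic the homology is either as predicted or as large as the field. In characteristic zero his method leaves the possible sizes of the homology unrestricted, and it does not apply to real groups.

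We prove neither conjecture, nor a new case of either. We show that they follow from much weaker statements than were known to imply them, and that they have stronger consequences. The main result concerns every Lie group.

\medskip
\noindent{\bf Theorem A.} {\it Let $G$ be a Lie group. If $H_i(G^\delta)$ has cardinality less than the continuum for all $i\leq n$, then Milnor's conjecture holds for $G$ through degree $n$.}

\medskip
Thus Milnor's conjecture holds for $G$ exactly when some countable subgroup carries all the homology of $G^\delta$. If it fails, then in the lowest degree of failure the homology has the cardinality of the continuum.

\medskip
\noindent{\bf Corollary.} {\it Let $k_0$ be the algebraic closure of a prime field of characteristic $p\neq l$, where $p=0$ is allowed. Let $k$ be an algebraically closed extension of transcendence degree $n\dim\tG$. If $H_i(\tG(k_0))\to H_i(\tG(k))$ is onto for all $i\leq n$, then Friedlander's conjecture holds through degree $n$ in characteristic $p$.}

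\medskip
Knudson \cite[\S5]{Kn98} shows that rigidity for curves makes the homology of $\tG(k)$ invariant under extensions of algebraically closed fields, and so implies the conjecture in positive characteristic. By the Corollary, it implies the conjecture in characteristic zero too.

Our other results are isoperimetric. For a discrete group $\Gamma$, let $C_n(\Gamma)$ be the free $\Lambda$-module on $\Gamma^n$, with the bar differential $d$, cycles $Z_n(\Gamma)$ and boundaries $B_n(\Gamma)$. The \emph{size} $\|c\|$ of a chain is its number of non-zero coefficients. A \emph{filler} of a boundary $b$ is a chain $c$ with $dc=b$, and $\|b\|_\fil$ is the least size of a filler. As in \cite{Be}, $\Gamma$ satisfies an \emph{isoperimetric inequality} in degree $n$ if $\|b\|_\fil$ is bounded on $B_n(\Gamma)$ by a function of $\|b\|$.

\medskip
\noindent{\bf Theorem B.} {\it Suppose that either

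\noindent$\bullet$ $\Gamma=G^\delta$, where $G$ is a compact Lie group that satisfies Milnor's conjecture through degree $n$, or

\noindent$\bullet$ $\Gamma=\tG(k)$, where $k$ is algebraically closed and Friedlander's conjecture holds through degree $n$ in the characteristic of $k$.

\noindent Then there is a constant $c$ such that $\|b\|_\fil\leq c\|b\|$ for all $b\in B_n(\Gamma)$.}

\medskip
The isoperimetric functions of $GL_N$ are asked about in \cite[\S1]{Be}. By Theorem B and \cite{GKR}, that of $GL_N(\CC)$ is at most linear in each degree $n<\frac53N-1$.

\begin{defn}
Fix $n$. For a power $q$ of a prime $p\neq l$, let $\isop_q(K)$ be the maximum of $\|b\|_\fil$ over the boundaries $b\in B_n(\tG(\Fb_p))$ that have size at most $K$ and entries in $\tG(\FF_q)$. Fillers may use all of $\tG(\Fb_p)$.
\end{defn}

This number is finite, since only finitely many $b$ are involved. Beke's criteria require it to be bounded in $q$. In fact it may be allowed to grow.

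\medskip
\noindent{\bf Theorem C.} {\it {\rm(1)} For a prime $p\neq l$, the following are equivalent:
\begin{itemize}
\item[(a)] Friedlander's conjecture holds in degree $n$ in characteristic $p$;
\item[(b)] for each $K$, $\isop_q(K)$ is bounded as $q$ runs over the powers of $p$;
\item[(c)] for each $K$, $\isop_q(K)=o(\log q/\log\log q)$ as $q$ runs over the powers of $p$.
\end{itemize}
{\rm(2)} The following are equivalent:
\begin{itemize}
\item[(a)] Milnor's conjecture holds in degree $n$ for $\tG(\CC)$;
\item[(b)] for each $K$ there is a constant that bounds $\isop_q(K)$ for all powers $q$ of all sufficiently large primes;
\item[(c)] for each $K$ and $e$, $\isop_{p^e}(K)=o(\log p/\log\log p)$ as $p\to\infty$.
\end{itemize}}

The equivalence of (1a) and (1b) is Theorem A of \cite{Be}. Theorem B there shows that (2b) implies (2a), and proves the converse under a hypothesis on maximal tori, which we remove. The main new assertion is that (c) suffices.

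\medskip
\textsl{Terminological caveat.} By \emph{Borel cohomology} $H^*_\Bor(G)$ we mean Moore's cohomology \cite{Moo}, computed from Borel measurable bar cochains, and not equivariant cohomology.

\section{Heuristic}

A class in $H^n(G^\delta)$ is a linear functional on the cycles modulo the boundaries. To obtain a cocycle one extends it to all chains, normally with the axiom of choice. Wigner's theorem identifies $H^*_\Bor(G)$ with $H^*_\topo(BG)$. So Milnor's conjecture asks whether this extension can be made measurably.

An extension is supplied by any chain homotopy that retracts the bar complex onto representatives of its homology. Such a homotopy can be built one simplex at a time, and each step involves two choices: a homology class and a filler. Fillers can always be chosen measurably. The class depends measurably on the simplex if only countably many classes exist. This gives Theorem A. If the fillers can be chosen of bounded size, the same homotopy gives Theorem B.

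Theorem C rests on counting. A filler of size $s$ has one of $s^{O(s)}$ combinatorial types, and each type is described by $O(s)$ equations of bounded degree. If a cycle with transcendental entries has no filler, then its specializations with a filler of size $\leq s$ lie on a hypersurface of degree $s^{O(s)}$. That hypersurface cannot contain all points over $\FF_q$ once $\log q$ is a large multiple of $s\log s$.

\medskip
\textsl{Historical remarks.} Building a homotopy simplex by simplex goes back, in this subject, to Suslin's universal homotopies \cite{Su84}, which rely on rigidity for henselian local rings. Theorem A uses descriptive set theory instead. It is a homological relative of the classical fact that an analytic subgroup of countable index in a Polish group is open. The averaging in Section~\ref{linear} is in the spirit of Gromov's random cones \cite{Gr}. The search for a small residue field in Section~\ref{log} resembles the estimates for residual finiteness growth of linear groups in \cite{BM}. The description of vanishing chains by cancellation patterns is taken from \cite[\S2]{Be}.

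\section{Contracting the bar complex}

Let $\Gamma$ be a group, and let $D_j\subseteq Z_j(\Gamma)$ be subspaces with $D_j\cap B_j(\Gamma)=0$. A \emph{contraction through degree $i$} consists of linear maps $h\colon C_j\to C_{j+1}$ and $r\colon C_j\to D_j$, for $j\leq i$, such that
\begin{equation}\label{homotopy}
dh+hd=\id-r.
\end{equation}
We put $C_{-1}=0$, so that there is a trivial contraction through degree $-1$.

\begin{lemma}\label{step}
Suppose given a contraction through degree $i-1$.
\begin{enumerate}
\item In degrees $\leq i-1$, each cycle $c$ is homologous to $r(c)$, and each boundary $b$ satisfies $r(b)=0$ and $b=dh(b)$.
\item For $\sigma\in\Gamma^i$, the chain $z(\sigma)=\sigma-h(d\sigma)$ is a cycle.
\item If for each $\sigma\in\Gamma^i$ one can choose $r(\sigma)\in D_i$ and a filler $h(\sigma)$ of $z(\sigma)-r(\sigma)$, then these choices extend the contraction through degree $i$.
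\end{enumerate}
\end{lemma}

\begin{proof}
For a cycle $c$, equation \eqref{homotopy} reads $c-r(c)=dh(c)$. If $c$ is a boundary, then $r(c)$ is a boundary lying in $D_j$, hence zero. This proves (1). Applying (1) to $d\sigma$ gives (2). In (3), the condition on $h(\sigma)$ is \eqref{homotopy} evaluated at $\sigma$.
\end{proof}

Now let $G$ be a second countable, locally compact Hausdorff group. The space of \emph{expressions} of degree $i$ is
\[
P_i=\bigsqcup_{s\geq0}(\Lambda\times G^i)^s.
\]
It is Polish and $\sigma$-compact. We write an expression as an ordered sum $x=\sum_{a=1}^s\lambda_a\sigma_a$ and call $s$ its \emph{length}. Its \emph{value} $|x|$ is the corresponding element of $C_i(G)$. Sums (by concatenation), scalar multiples and $d$ are continuous operations on expressions. A Borel map $G^i\to P_j$ extends term by term to a Borel map $P_i\to P_j$.

Note that $|x|=0$ if and only if there is a partition of $\{1,\dots,s\}$ such that, within each block, the $\sigma_a$ are equal and the $\lambda_a$ add up to zero. We call such a partition a \emph{cancellation pattern}. Since there are finitely many partitions for each $s$, the set $\{x:|x|=0\}$ is closed in $P_i$.

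We use two results of descriptive set theory.

\noindent$\bullet$ \emph{Arsenin--Kunugui} \cite[Theorem 18.18]{Ke}. Let $X,Y$ be Polish, and let $R\subseteq X\times Y$ be a Borel set all of whose sections $R_x$ are $\sigma$-compact. Then the projection $E$ of $R$ to $X$ is Borel, and there is a Borel map $E\to Y$ with graph contained in $R$.

\noindent$\bullet$ \emph{Silver} \cite{Si}. A Borel equivalence relation on a Polish space has either countably many or $2^{\aleph_0}$ classes.

\begin{lemma}\label{select}
The set $E_i\subseteq P_i$ of expressions whose value is a boundary is Borel. There is a Borel map $\phi\colon E_i\to P_{i+1}$ such that $|\phi(x)|$ is a filler of $|x|$. The group $H_i(G^\delta)$ is countable or has cardinality $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
The set $\{(x,y):|x-dy|=0\}$ is closed in $P_i\times P_{i+1}$, so its sections are $\sigma$-compact. The first two claims follow from the Arsenin--Kunugui theorem. The expressions whose value is a cycle form a closed subset of $P_i$. On it, the relation $x-x'\in E_i$ is a Borel equivalence relation with quotient $H_i(G^\delta)$. Apply Silver's theorem.
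\end{proof}

\begin{prop}\label{borel}
Suppose that $H_i(G^\delta)$ is countable for $i\leq n$, and let $D_i$ be a complement of $B_i(G)$ in $Z_i(G)$. There is a contraction through degree $n$ such that, for each $i\leq n$,
\begin{itemize}
\item the map $r$ from $G^i$ to the countable discrete set $D_i$ is Borel, and
\item $h(\sigma)=|\hat h(\sigma)|$ for a Borel map $\hat h\colon G^i\to P_{i+1}$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose this has been achieved through degree $i-1$. Then $\hat z(\sigma)=\sigma-\hat h(d\sigma)$ is a Borel map $G^i\to P_i$, and its values are cycles by Lemma~\ref{step}. Choose an expression $\hat u$ for each $u\in D_i$. The sets
\[
X_u=\{\sigma\in G^i:\hat z(\sigma)-\hat u\in E_i\}
\]
are Borel by Lemma~\ref{select}, and they form a countable partition of $G^i$. For $\sigma\in X_u$ put $r(\sigma)=u$ and $\hat h(\sigma)=\phi(\hat z(\sigma)-\hat u)$. Both maps are Borel, and Lemma~\ref{step}(3) applies.
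\end{proof}

\section{From countability to Milnor's conjecture}

\begin{thm}\label{auto}
Let $G$ be a second countable, locally compact Hausdorff group. If $H_i(G^\delta)$ has cardinality less than $2^{\aleph_0}$ for $i\leq n$, then
\[
H^i_\Bor(G)\longrightarrow H^i(G^\delta)
\]
is an isomorphism for $i\leq n$.
\end{thm}

\begin{proof}
By Lemma~\ref{select} the homology groups in question are countable. Take the contraction of Proposition~\ref{borel}. Evaluation on cycles identifies $H^i(G^\delta)$ with $\Hom(D_i,\Lambda)$.

Given $\lambda\in\Hom(D_i,\Lambda)$, the cochain $\lambda\circ r$ is Borel. It vanishes on boundaries by Lemma~\ref{step}(1), so it is a cocycle. It agrees with $\lambda$ on $D_i$, because $r$ is the identity there. This proves surjectivity.

If a Borel $i$-cocycle $f$ maps to zero, then it vanishes on all cycles, and in particular on $z(\sigma)$. Hence $f(\sigma)=(f\circ h)(d\sigma)$. The cochain $f\circ h$ is Borel, so $f$ is a Borel coboundary.
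\end{proof}

\begin{proof}[Proof of Theorem A]
Wigner's theorem \cite[Theorem 4]{Wi} states that for a Lie group and discrete coefficients with trivial action, $H^i_\Bor(G)$ is isomorphic to $H^i_\topo(BG)$. By Theorem~\ref{auto}, $H^i(G^\delta)$ and $H^i_\topo(BG)$ therefore have the same finite dimension for $i\leq n$. The comparison map between them is injective by \cite[Theorem 1]{Mi}, so it is bijective.
\end{proof}

For the Corollary, recall that an extension of algebraically closed fields induces an injection on $H_i(\tG(-))$. Indeed, a filler of a given cycle with a given cancellation pattern is a solution of a system of polynomial equations, and the Nullstellensatz applies.

\begin{proof}[Proof of the Corollary]
Let $L$ be any algebraically closed extension of $k_0$. Let $D_i$ be a complement of the boundaries in $Z_i(\tG(k_0))$. It contains no non-zero boundary of $\tG(L)$.

For $\sigma\in\tG(L)^i$ with $i\leq n$, let $k_\sigma\subseteq L$ be the algebraic closure of the field generated by the entries of $\sigma$. Its transcendence degree is at most $i\dim\tG$, so it embeds in $k$ over $k_0$. By injectivity and the hypothesis, $H_i(\tG(k_0))\to H_i(\tG(k_\sigma))$ is onto.

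We construct a contraction for $\tG(L)$ through degree $n$ in which $h(\sigma)$ is defined over $k_\sigma$. If this has been done through degree $i-1$, then $z(\sigma)$ is defined over $k_\sigma$, since the faces of $\sigma$ are. So $z(\sigma)$ is homologous over $k_\sigma$ to an element of $D_i$, and Lemma~\ref{step}(3) applies.

By Lemma~\ref{step}(1), $H_i(\tG(k_0))\to H_i(\tG(L))$ is bijective for $i\leq n$. If $p>0$, this proves the claim, since the conjecture holds over $\Fb_p$. If $p=0$, take $L=\CC$. The groups $H_i(\tG(\CC))$ are then countable, so they have dimension $\beta_i$ by Theorem A. Hence so do $H_i(\tG(k_0))$ and $H_i(\tG(L))$ for every $L$.
\end{proof}

\section{From the conjectures to linear isoperimetric functions}\label{linear}

The second case of Theorem B comes from the following observation.

\begin{prop}\label{bootstrap}
Let $\Gamma$ be a group that has finite homology and satisfies an isoperimetric inequality in each degree $\leq n$. Then it satisfies a linear one in each of these degrees.
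\end{prop}

\begin{proof}
Let $D_i$ be a complement of $B_i(\Gamma)$ in $Z_i(\Gamma)$. It is finite, so its elements have size at most some $m_i$. Build a contraction by Lemma~\ref{step}, always taking $h(\sigma)$ to be a filler of least size. If $\|h(\tau)\|\leq c_{i-1}$ for all $\tau\in\Gamma^{i-1}$, then
\[
\|z(\sigma)-r(\sigma)\|\leq 1+(i+1)c_{i-1}+m_i\qquad(\sigma\in\Gamma^i).
\]
The isoperimetric inequality gives a bound $\|h(\sigma)\|\leq c_i$. A boundary $b$ of degree $i$ has the filler $h(b)$, of size at most $c_i\|b\|$.
\end{proof}

If Friedlander's conjecture holds in degree $i$ in a given characteristic, then $\tG(k)$ satisfies an isoperimetric inequality in degree $i$ for every algebraically closed $k$ of that characteristic \cite[Theorem C]{Be}. So Proposition~\ref{bootstrap} applies to $\tG(k)$.

For a compact group we do not have such an inequality to start from. We only know that $h$ is bounded off a set of small measure. A subdivision moves every simplex out of that set.

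\begin{prop}
Let $G$ be a compact metrizable group with $H_i(G^\delta)$ countable for $i\leq n$. Then $G^\delta$ satisfies a linear isoperimetric inequality in degree $n$.
\end{prop}

\begin{proof}
We may assume $n\geq1$. Identify the simplices of degree $j$ with tuples $x=(x_0,\dots,x_j)$ up to left translation, by sending $x$ to $\langle x_0^{-1}x_1,\dots,x_{j-1}^{-1}x_j\rangle$. We first work with the tuples themselves, including the empty tuple in degree $-1$. Write $c*w$ for the chain obtained by appending $w\in G$ to each tuple of $c$. If $c$ is a cycle of degree $j$, then $d(c*w)=(-1)^{j+1}c$.

\textsl{Subdivision.} Let $v$ assign an element of $G$ to each non-empty tuple of degree $\leq n$, with $v(gx)=gv(x)$. Let $S$ fix the empty tuple and let $Q$ annihilate it. For $x$ of degree $j\geq0$ define
\[
Sx=(-1)^j\,S(dx)*v(x),\qquad Qx=(-1)^{j+1}\,(x-Sx-Qdx)*x_0.
\]
By induction, $dS=Sd$ and $dQ+Qd=\id-S$. Moreover $\|Sx\|\leq(j+1)!$, and $\|Qx\|\leq\kappa_j$ for a constant $\kappa_j$ that depends only on $j$. Both maps commute with left translation, so they act on the bar complex.

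\textsl{Choice of $v$.} Take $\hat h$ from Proposition~\ref{borel}, and let $\mu$ be the Haar probability measure. Call a tuple of degree $n$ \emph{bad} if $\hat h$ of the corresponding simplex has length greater than $M$. The bad tuples form an invariant Borel set, whose measure $\varepsilon$ tends to $0$ as $M\to\infty$. Put $\varepsilon_{-1}=\varepsilon$ and $\varepsilon_j=(j+1)!\,\varepsilon_{j-1}$. Fix $M$ so large that $\varepsilon_n<1$.

For a tuple $y$ of degree $j\leq n$, let $\theta(y)$ be the probability that appending $n-j$ independent Haar-random elements to $y$ gives a bad tuple. The function $\theta$ is translation invariant, and $\int\theta(y*w)\,d\mu(w)=\theta(y)$ if $j<n$.

We choose $v$ so that, for $x$ of degree $j$, every tuple $y$ occurring in $Sx$ has $\theta(y)\leq\varepsilon_j$. This holds for $j=-1$. Suppose it holds in degree $j-1$, and let $x$ have degree $j$ and $x_0=1$. At most $(j+1)!$ tuples $y$ occur in $S(dx)$. So the function
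\[
w\longmapsto\sum_y\theta(y*w)
\]
has mean at most $\varepsilon_j$. Let $v(x)$ be a point where its value is at most $\varepsilon_j$, and extend $v$ by translation. No measurability of $v$ is needed.

In degree $n$ the function $\theta$ takes only the values $0$ and $1$. Hence no bad tuple occurs in any $Sx$.

\textsl{Filling.} Let $b\in B_n(G)$. Then $Sb=b-dQb$ is a boundary too, so $Sb=dh(Sb)$ by Lemma~\ref{step}(1). Thus $Qb+h(Sb)$ is a filler of $b$, of size at most $(\kappa_n+(n+1)!\,M)\|b\|$.
\end{proof}

This completes the proof of Theorem B.

\section{From sublogarithmic fillings to Friedlander's conjecture}\label{log}

Embed $\tG$ as a closed subgroup of some $SL_N$ over $\Z$. The \emph{height} of an integer polynomial is the logarithm of the largest absolute value of its coefficients. We use two effective results.

\noindent$\bullet$ \emph{B\'ezout's inequality} \cite{He}. Define the degree of a closed subset of affine space over an algebraically closed field as the sum of the degrees of its irreducible components. A subset of $\mathbb A^\nu$ defined by polynomials of degree $\leq\delta$ has degree at most $\delta^\nu$. The closure of its image under a linear map has no larger degree. A proper closed subset of degree $D$ lies in a hypersurface of degree $\leq D$.

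\noindent$\bullet$ \emph{The arithmetic Nullstellensatz} \cite[Theorem 1]{KPS}. If $u$ integer polynomials in $\nu$ variables, of degree $\leq\delta$ and height $\leq\eta$, have no common complex zero, then the ideal they generate over $\Z$ contains a non-zero integer $a$ with
\[
\log|a|\leq4\nu(\nu+1)\delta^\nu\big(\eta+\log u+(\nu+7)\delta\log(\nu+1)\big).
\]

\begin{lemma}\label{systems}
Consider chains $b=\sum_{j=1}^K\mu_j\tau_j$ of degree $n$, with fixed coefficients $\mu_j$ and variable simplices $\tau_j$. There is a constant $c$ with the following property. For each $s\geq2$ there are at most $s^{cs}$ systems of integer polynomial equations, in the entries of the $\tau_j$ and at most $cs$ further unknowns, such that
\begin{itemize}
\item each system has at most $cs$ equations, of degree and height at most $c$;
\item over any field, $b$ has a filler of size $\leq s$ if and only if one of the systems can be solved for the further unknowns.
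\end{itemize}
\end{lemma}

\begin{proof}
Write a prospective filler as $y=\sum_{a=1}^s\lambda_a\sigma_a$, allowing zero coefficients. The further unknowns are the entries of the $\sigma_a$. The expression $dy-b$ has $w=(n+2)s+K$ terms. There are at most $l^sw^w$ choices of the $\lambda_a$ together with a partition of these terms in which the coefficients in each block add up to zero. For each choice, impose the equations of $\tG$ on the $\sigma_a$, and equate each term with the first one in its block. The latter equations have degree at most two.
\end{proof}

\begin{prop}\label{lower}
Let $k$ be algebraically closed of characteristic different from $l$, and suppose $\dim H_n(\tG(k))>\beta_n$. There are constants $K,e,c$ such that for every large $s$ one has
\[
\isop_q(K)>s\quad\text{for some prime power }q\leq s^{cs}.
\]
Here $q$ is a power of the characteristic of $k$ if that is positive, and is the $e$-th power of a prime otherwise.
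\end{prop}

\begin{proof}
Choose $\beta_n+1$ cycles over $k$ with linearly independent classes, and let $K$ be the sum of their sizes. Let $\mathcal B$ be the finite set of their non-trivial linear combinations. No member of $\mathcal B$ is a boundary.

Let $F$ be the prime field of $k$, and let $A\subseteq k$ be the $F$-algebra generated by the entries of these cycles. By Noether normalization, $A$ is finite over a polynomial subring $F[t_1,\dots,t_m]$. Let $x$ be the list consisting of the $t_i$ and the entries. Put $R=F$ in positive characteristic. In characteristic zero put $R=\Z[1/N_0]$, where $N_0$ is a multiple of $l$ such that $R[x]$ is finite over $R[t]$. Say that $R[x]$ is generated by $e_0$ elements as an $R[t]$-module, and put $e=e_0!$.

By lying over, any homomorphism from $R[t]$ to a finite field $\FF_{q_1}$ extends to a homomorphism $R[x]\to\FF_{q_1^e}$. Such a specialization takes cycles to cycles. Since $\dim H_n(\tG(\Fb_p))=\beta_n$ for every $p\neq l$, it takes at least one member of $\mathcal B$ to a boundary. It is therefore enough to find a specialization under which no member of $\mathcal B$ has a filler of size $\leq s$ over $\Fb_p$. The constants $c_i$ below do not depend on $s$.

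\textsl{A hypersurface to avoid.} Fix finitely many integer polynomials that define $Y=\spec A$ over $F$ in the coordinates $x$. Take $b\in\mathcal B$ and one of the systems that Lemma~\ref{systems} attaches to $b$. Together with the equations of $Y$, it defines a closed subset $W$ of an affine space of dimension $O(s)$.

The image of $W$ in $Y$ misses the generic point, for otherwise $b$ would have a filler over $k$. The image is constructible, so it lies in a proper closed subset of $Y$. Consequently the projection of $W$ to the coordinates $t$ is not dense in $\mathbb A^m$. By B\'ezout's inequality it lies in a hypersurface of degree at most $c_1^s$.

Multiplying the equations of these hypersurfaces, we obtain a non-zero polynomial $P\in\overline F[t]$, of degree at most $s^{c_2s}$, that vanishes on the projections of all the $W$. (If $m=0$, all the $W$ are empty and we take $P=1$.)

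\textsl{Characteristic $p>0$.} Let $q_1$ be the least power of $p$ exceeding $s^{c_2s}$. There is a point $a\in\FF_{q_1}^m$ with $P(a)\neq0$. Extend $t\mapsto a$ to $R[x]\to\FF_q$, where $q=q_1^e$. None of the systems has a solution over $\Fb_p$ at this point, as required.

\textsl{Characteristic zero.} There is a point $a\in\Z^m$ with $0\leq a_i\leq s^{c_2s}$ and $P(a)\neq0$. The equations of any $W$, together with $t=a$, have no complex solution. They involve $O(s)$ variables and $O(s)$ polynomials, of bounded degree and of height $O(s\log s)$. By the arithmetic Nullstellensatz their ideal contains a non-zero integer $a_W$ with $\log|a_W|\leq c_3^s$.

The integer $N_0\prod_Wa_W$ has logarithmic size at most $s^{c_4s}$. By Chebyshev's estimate, some prime $p\leq s^{c_5s}$ does not divide it. Modulo $p$, none of the systems has a solution with $t=a$. Extend $t\mapsto a\bmod p$ to $R[x]\to\FF_q$, where $q=p^e$. This is the required specialization.
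\end{proof}

To remove the hypothesis on tori from \cite[Theorem B]{Be}, we need one more fact. It confirms the conjecture of \cite[\S1]{Be} that the comparison map $[\iota]$ defined there is always onto.

\begin{lemma}\label{reps}
There is a constant $K_0$ such that, for every prime $p\nmid2l$, each class in $H_n(\tG(\Fb_p))$ is represented by a cycle of size at most $K_0$.
\end{lemma}

\begin{proof}
Let $\tT$ be a split maximal torus over $\Z$, with cocharacter lattice $X$, normalizer $\tN$ and Weyl group $\mathsf W$. The group $\tN(\Z)$ is an extension of $\mathsf W$ by $X\otimes\{\pm1\}$. Let $\Phi\subseteq\tN(\Fb_p)$ be generated by $\tN(\Z)$ and the $l$-power torsion of $\tT(\Fb_p)$.

Up to isomorphism, $\Phi$ does not depend on $p$. For odd $l$ it is $(X\otimes\QQ_l/\Z_l)\rtimes\tN(\Z)$. For $l=2$ it is the quotient of this group that identifies the two copies of $X\otimes\{\pm1\}$. In both cases it is an extension of a finite group by $X\otimes\QQ_l/\Z_l$, so $H_n(\Phi)$ is finite. It suffices to show that $H_n(\Phi)\to H_n(\tG(\Fb_p))$ is onto.

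The torsion abelian groups $\Phi\cap\tT(\Fb_p)$ and $\tT(\Fb_p)$ have the same $l$-primary part. By the Hochschild--Serre spectral sequence, $H_n(\Phi)=H_n(\tN(\Fb_p))$. Next, $|\tG(\FF_q)|$ is a power of $q$ times $\prod_i(q^{d_i}-1)$, where the number of factors is the rank of $\tT$ and $\prod_id_i=|\mathsf W|$. If $q\equiv1\pmod{4l}$, then $q^{d_i}-1$ and $d_i(q-1)$ have the same $l$-part. So $\tN(\FF_q)$ has index prime to $l$ in $\tG(\FF_q)$, and the induced map on homology is onto. Pass to the limit over such $q$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In both parts, (b) trivially implies (c).

Suppose that (a) fails, and apply Proposition~\ref{lower}. Since $\isop_q(K)$ is finite for each $q$, the prime power $q$ tends to infinity with $s$. From $\log q\leq cs\log s$ we get $\log q/\log\log q\leq cs$ for large $s$. Thus
\[
\isop_q(K)>\frac{\log q}{c\log\log q}
\]
for infinitely many $q$ of the required form, and (c) fails.

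It remains to see that (a) implies (b). In part (1) this is \cite[Theorem A]{Be}. In part (2) it is proved in \cite[Proposition 3.6]{Be}, assuming that $[\iota]$ is onto. By \cite[Corollary 2.5]{Be}, that assumption follows from Lemma~\ref{reps}.
\end{proof}

\section{The big picture}

Suppose that the conjecture holds for $\tG(\CC)$ below degree $n$. Then there are just two possibilities in degree $n$:
\[
\begin{array}{l|c|c}
&\text{the conjecture holds}&\text{it fails}\\ \hline
H_n(\tG(\CC)^\delta)&\text{finite}&\text{cardinality }2^{\aleph_0}\\
\text{classes over }\overline\QQ&\text{all}&\text{not all}\\
\isop_{p^e}(K)&\text{bounded as }p\to\infty&\geq c\log p/\log\log p
\end{array}
\]
The last entry is meant for suitable $K$, $e$ and $c>0$, and infinitely many $p$. In the first case the isoperimetric function of $\tG(\CC)^\delta$ is at most linear. In the second, some cycle over a field of transcendence degree at most $n\dim\tG$ is not homologous to one over $\overline\QQ$. In particular, the lowest degree of failure cannot be due only to rigid classes over number fields.

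The first row of the table holds for every Lie group. Theorem~\ref{auto} gives a similar alternative for $p$-adic groups, with Borel cohomology as the predicted value.

Three questions remain beyond these methods. We do not know whether Theorem A holds in a single degree, with no hypothesis on the lower ones. We do not know whether an isoperimetric inequality for $\tG(\CC)^\delta$ implies the conjecture by itself, a possibility raised in \cite{Be}. Most importantly, outside the degrees where the conjecture is already known, we have no bound on $\isop_q(K)$ that reaches the threshold of Theorem C.

\begin{thebibliography}{GKR}

\bibitem[Be]{Be} T.~Beke, \emph{Isoperimetric inequalities and the Friedlander--Milnor conjecture}, J. Reine Angew. Math. \textbf{587} (2005); arXiv:math/0403426, whose numbering we follow.

\bibitem[BM]{BM} K.~Bou-Rabee and D.~B. McReynolds, \emph{Extremal behavior of divisibility functions}, Geom. Dedicata \textbf{175} (2015), 407--415.

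\bibitem[FM]{FM} E.~M. Friedlander and G.~Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. \textbf{59} (1984), 347--361.

\bibitem[GKR]{GKR} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{$E_\infty$-cells and general linear groups of infinite fields}, arXiv:2005.05620.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. \textbf{20} (2010), 416--526.

\bibitem[He]{He} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem[Ke]{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Kn98]{Kn98} K.~P. Knudson, \emph{Low dimensional homology of linear groups over Hensel local rings}, arXiv:math/9801098.

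\bibitem[Kn01]{Kn01} K.~P. Knudson, \emph{Homology of linear groups}, Progress in Mathematics 193, Birkh\"auser, 2001.

\bibitem[KPS]{KPS} T.~Krick, L.~M. Pardo and M.~Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

\bibitem[Mi]{Mi} J.~Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. \textbf{58} (1983), 72--85.

\bibitem[Moo]{Moo} C.~C. Moore, \emph{Group extensions and cohomology for locally compact groups. III}, Trans. Amer. Math. Soc. \textbf{221} (1976), 1--33.

\bibitem[Mo]{Mo} F.~Morel, \emph{On the Friedlander--Milnor conjecture for groups of small rank}, Current Developments in Mathematics 2010, International Press, 2011, 45--93.

\bibitem[Si]{Si} J.~H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations}, Ann. Math. Logic \textbf{18} (1980), 1--28.

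\bibitem[Su]{Su84} A.~A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

\bibitem[Wi]{Wi} D.~Wigner, \emph{Algebraic cohomology of topological groups}, Trans. Amer. Math. Soc. \textbf{178} (1973), 83--93.

\end{thebibliography}
\end{document}
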